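\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\Zn}{\mathbb Z_n}
\newcommand{\tbar}{\bar\theta_n}
\newcommand{\ttil}{\tilde\theta_n}
\newcommand{\that}{\hat\theta_n}
\newcommand{\I}{\mathcal I}
\newcommand{\wto}{\rightsquigarrow}

\title{A short proof for one-step location estimators\\ built from log-concave densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We return to the four truncated one-step estimators of a center of symmetry proposed by \cite{laha19}. The main theorem of that paper gives their asymptotic distribution under log-concavity, and their $\sqrt n$ expansion when log-concavity fails. We prove both parts, for all four estimators, by a single short argument. Each estimated log-density is an explicit difference of two convex functions, so its truncated score has bounded variation. An elementary inequality then reduces the theorem to the modulus of continuity of the classical empirical process. The argument needs no entropy bound, and it covers two estimators for which the original proof is incomplete. Separately, we shorten the proof of the $n^{-2/5}$ rate for the maximum likelihood estimator.

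\medskip\noindent\emph{Keywords:} log-concave, symmetric location model, one-step estimator, bounded variation.
\end{abstract}

\section{Introduction}

This paper concerns the estimation of $\theta_0$ from independent observations $X_1,\dots,X_n$ with density
\[
f_0=g_0(\cdot-\theta_0),\qquad g_0\text{ even and unknown}.
\]
We write $\mathcal P_0$ for the set of such densities that are log-concave and have finite Fisher information for location. Members of $\mathcal P_0$ are absolutely continuous \citep[Theorem 3]{huber}, and they have moments of all orders.

The problem goes back to \cite{stein}. Efficient estimators were given by \cite{eden}, \cite{beran}, \cite{sacks} and \cite{stone}, and all of them require tuning. \cite{laha19} estimated the score by log-concave maximum likelihood, which leaves only a truncation level $\eta$ to be chosen. Theorems 6 and 7 of that paper describe the resulting one-step estimators for fixed $\eta$, inside and outside $\mathcal P_0$.

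Later work treats related questions. \cite{laha21} lets $\eta$ tend to zero and obtains full efficiency in $\mathcal P_0$, using a Lipschitz condition on the score and a Hellinger rate for the density estimator. \cite{saha} study the two-sample problem. \cite{feng} estimate a monotone score by score matching, with sample splitting. \cite{wang} give a different estimator whose finite-sample error is optimal up to constants. For the fixed-$\eta$ theorem we know of no simpler proof than the original one.

That proof first establishes consistency of each density estimator, drawing on \cite{chen} and \cite{xu} among others. It then proves convergence of the log-densities, of their derivatives and of the estimated information. Finally it splits the estimator into five terms, which it controls by bracketing entropy and a theorem of \cite{vw07}. This last stage treats the estimated score as monotone, although two of the four density estimators need not be log-concave. Our contributions are as follows.

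\subsubsection*{The one-step estimators}
All four density estimators have the form $\{p(z)+p(-z)\}/2$ with $p$ log-concave. The identity
\begin{equation}\label{eq:dc}
\log\frac{e^{-\alpha}+e^{-\beta}}2=\log\frac{e^{\alpha}+e^{\beta}}2-(\alpha+\beta)
\end{equation}
writes the logarithm of such a density as a difference of convex functions. Weak convergence of $p$ therefore gives both convergence of the truncated score and a bound on its variation. Given these two properties, one inequality (Lemma~\ref{lem:abel}) handles the numerator and the denominator of the Newton step. The complete proof is Section~\ref{sec:pf1}.

\subsubsection*{Model misspecification}
The argument never uses log-concavity of $f_0$, so it gives the misspecified expansion directly. The assumption in \cite{laha19} that $f_0$ is bounded is not needed.

\subsubsection*{The MLE}
As an independent complement, we reprove the rates for the maximum likelihood estimator (MLE) in Theorem 9 of \cite{laha19}. A reflection replaces the analysis of a Hellinger cross term made there.

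\medskip
Several ingredients are classical. Lemma~\ref{lem:abel} is an inequality of \cite{ganelius}, see also \cite{darst}, summed over a partition. Its probabilistic consequence can also be obtained from the theory of Donsker classes \citep[Chapter 19]{vdv}. Identities such as \eqref{eq:dc} belong to the calculus of differences of convex functions \citep[cf.][]{hartman}. The cancellation of bias by oddness of the score is standard in adaptive estimation, and \cite{laha19} uses it too. We invoke no lemma of that paper.

Section~\ref{sec:est} defines the estimators and Section~\ref{sec:asy} states the results. A brief discussion follows in Section~\ref{sec:dis}, and Section~\ref{sec:pf} contains the proofs.

\subsection{Preliminaries and notation}

Let $P_0$ be the law of $X_1$ and $G_0$ the law of $X_1-\theta_0$. Let $\Pn$ be the empirical measure, and regard $\Zn=\sqrt n(\Pn-P_0)$ as a signed measure. We write $\mu h=\int h\,d\mu$. For a function $h$, $V(h)$ is its pointwise total variation on $\R$, and $\|h\|_1$ is its Lebesgue $L_1$ norm. Derivatives of log-densities are right derivatives, and log-concave densities are taken upper semicontinuous. For densities, $p_n\wto p$ means weak convergence of the corresponding laws.

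The Wasserstein distance $d_W$ is the $L_1$ distance between distribution functions. Convergence in $d_W$ amounts to weak convergence together with convergence of the first absolute moment. Hence $d_W(\Pn,P_0)\to0$ almost surely when $E|X_1|<\infty$.

Our proof for the one-step estimators uses the following published facts.

\begin{itemize}
\item[(F1)] \citep[Theorems 2.2 and 2.15, Remark 2.3]{dss} Let $Q$ be a nondegenerate law with a finite first moment. A unique log-concave density $\Pi(Q)$ maximizes $\int\log p\,dQ$ among log-concave densities $p$, and its variance is at most that of $Q$. If $d_W(Q_n,Q)\to0$, then $\|\Pi(Q_n)-\Pi(Q)\|_1\to0$.

\item[(F2)] \citep[Proposition 2]{cule} If $p_n$ and $p$ are log-concave densities and $p_n\wto p$, then $p_n\to p$ almost everywhere. Moreover $\int e^{a|z|}|p_n(z)-p(z)|\,dz\to0$ for some $a>0$.

\item[(F3)] \citep{prekopa} A convolution of integrable log-concave functions is log-concave.

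\item[(F4)] (Donsker's theorem; \citealp[Theorem 19.3]{vdv}) The process $x\mapsto\Zn((-\infty,x])$ converges weakly in the uniform norm to a Brownian bridge composed with the distribution function of $X_1$. That function is uniformly continuous, so
\[
\omega_n(\delta):=\sup\{|\Zn(J)|: J\text{ an interval of length at most }\delta\}
\]
satisfies $\omega_n(\delta_n)\to_p0$ whenever $\delta_n\to_p0$.
\end{itemize}

By uniqueness, $\Pi$ commutes with translations and reflections. If $Q$ has a log-concave density, then $\Pi(Q)$ is that density.

\section{Estimators}\label{sec:est}

\subsection{One-step estimators}

Let $\tbar$ be a preliminary estimator, and let $Q_n$ be the empirical law of the residuals $X_i-\tbar$. Put $r_n=\Pi(Q_n)$, which is the ordinary log-concave MLE recentered at $\tbar$. \cite{laha19} considers four even estimators $\tilde g_n$ of $g_0$.
\begin{itemize}
\item[(a)] \emph{Symmetrized estimator:} $\tilde g_n(z)=\{r_n(z)+r_n(-z)\}/2$.
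\item[(b)] \emph{Smoothed symmetrized estimator:} the convolution of (a) with $N(0,b_n^2)$. Following \cite{chen}, $b_n^2$ is the sample variance, with divisor $n-1$, minus the variance of $r_n$. It is positive by (F1).
\item[(c)] \emph{Partial MLE:} the maximizer of $\int\log g\,dQ_n$ over even log-concave densities $g$.
\item[(d)] \emph{Geometric mean estimator:} the density proportional to $\{r_n(z)r_n(-z)\}^{1/2}$.
\end{itemize}

\subsubsection*{The truncated one-step estimator}
Fix $\eta\in(0,1/2)$. For an even density $g$ with $(1-\eta)$-quantile $\xi$, define the truncated score
\[
S[g]=(\log g)'\,1_{[-\xi,\xi]}.
\]
With $s_n=S[\tilde g_n]$, the estimator is
\begin{equation}\label{eq:onestep}
\ttil=\tbar-\frac{\Pn s_n(\cdot-\tbar)}{\hat\I_n},\qquad \hat\I_n=\Pn s_n^2(\cdot-\tbar).
\end{equation}
When this is undefined we set $\ttil=\tbar$. Under our assumptions the probability of that event tends to zero.

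\subsection{Maximum likelihood estimator}

The MLE $(\that,\hat g_n)$ maximizes $\Pn\log g(\cdot-\theta)$ over $\theta\in\R$ and even log-concave densities $g$. Its existence is Theorem 1 of \cite{laha19}. Put $\hat f_n=\hat g_n(\cdot-\that)$. Our result holds for any such pair that satisfies
\begin{equation}\label{eq:lik}
\Pn\log\hat f_n\ge\Pn\log f_0 .
\end{equation}

\section{Asymptotic properties}\label{sec:asy}

\subsection{Asymptotic properties of the one-step estimators}

\subsubsection{Correctly specified model}

The truncated Fisher information is $\I(\eta)=\int S[g_0]^2g_0$. The following is Theorem 6 of \cite{laha19}.

\begin{theorem}\label{thm:model}
Let $f_0\in\mathcal P_0$, $\I(\eta)>0$ and $\tbar-\theta_0=O_p(n^{-1/2})$. For each of the estimators (a)--(d),
\[
\sqrt n(\ttil-\theta_0)\to_d N\bigl(0,\I(\eta)^{-1}\bigr).
\]
\end{theorem}

\subsubsection{Misspecified model}

We now keep the symmetry of $f_0$ and replace log-concavity by a moment condition.

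\medskip\noindent\textbf{Condition A.} $E|X_1|<\infty$, and for estimator (b) also $EX_1^2<\infty$.

\medskip
Let $\tilde g_0=\Pi(G_0)$. For (a), (c) and (d), put $g_*=\tilde g_0$. For (b), let $g_*$ be the convolution of $\tilde g_0$ with $N(0,b^2)$, where $b^2\ge0$ is the variance of $G_0$ minus that of $\tilde g_0$. In every case $g_*$ is even and log-concave.

The first lemma is the only place where the four estimators are told apart.

\begin{lemma}\label{lem:form}
Assume Condition A. Along any subsequence on which $\tbar\to\theta_0$ almost surely, the following holds with probability one. There are log-concave densities $p_n\wto g_*$ such that $\tilde g_n(z)=\{p_n(z)+p_n(-z)\}/2$ for all large $n$.
\end{lemma}

The second lemma is deterministic.

\begin{lemma}\label{lem:score}
Let $p_n\wto g$ be log-concave densities with $g$ even, and put $g_n(z)=\{p_n(z)+p_n(-z)\}/2$. For large $n$, the functions $S[g_n]$ are odd almost everywhere, vanish outside a fixed compact interval, and are bounded uniformly in $n$ in both supremum norm and variation. Also, $S[g_n]\to S[g]$ almost everywhere.
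\end{lemma}

We can now state the main result, which is Theorem 7 of \cite{laha19}. Put
\[
s=S[g_*],\qquad \I_*=\int s^2g_0,\qquad \gamma=\frac1{\I_*}\int s\,g_0' .
\]

\begin{theorem}\label{thm:main}
Let $f_0$ be absolutely continuous and symmetric about $\theta_0$. Assume Condition A, $\I_*>0$ and $\tbar-\theta_0=O_p(n^{-1/2})$. For each of the estimators (a)--(d), we have $\hat\I_n\to_p\I_*$ and
\begin{equation}\label{eq:main}
\sqrt n(\ttil-\theta_0)=-\frac{\Zn s(\cdot-\theta_0)}{\I_*}+(1-\gamma)\sqrt n(\tbar-\theta_0)+o_p(1).
\end{equation}
\end{theorem}

\begin{remark}
Since $\gamma=1-\I_*^{-1}\int s\{s-(\log g_0)'\}g_0$, our $\gamma$ is the coefficient $\gamma_\eta$, or $\gamma_\eta^{sm}$, of \cite{laha19}. Positivity of the information is tacit there, as both statements divide by it. It fails exactly when $s=0$ almost everywhere with respect to $G_0$.

Formula \eqref{eq:main} corrects two misprints in the original displays. The first term needs the minus sign inherited from \eqref{eq:onestep}. For (b), the range of integration is given by the quantiles of the smoothed limit $g_*$.
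\end{remark}

\subsection{Asymptotic properties of the MLE}

Let $H^2(f,g)=\frac12\int(\sqrt f-\sqrt g)^2$. The next theorem contains Theorem 9 of \cite{laha19}, with almost sure rates.

\begin{theorem}\label{thm:mle}
If $g_0$ is even and log-concave, then $H(\hat f_n,f_0)$, $|\that-\theta_0|$ and $H(\hat g_n,g_0)$ are all $O(n^{-2/5})$ almost surely.
\end{theorem}

\section{Discussion}\label{sec:dis}

The proof of Theorem~\ref{thm:main} uses the density estimator only through Lemma~\ref{lem:form}. It therefore applies to the symmetrization of any log-concave estimator with an even limiting density. No rate of convergence is required, and the estimator may depend on the whole sample.

It does matter that $\eta$ is fixed, because this keeps the truncation window inside the support of $g_*$. We make no claim about the shrinking truncation levels of \cite{laha21}, or about the conjectured efficiency of the untruncated estimator and of the MLE.

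\section{Proofs}\label{sec:pf}

Subtracting $\theta_0$ from the data and from the estimators of location, we assume throughout that $\theta_0=0$. Thus $f_0=g_0$ and $P_0=G_0$.

\subsection{Proofs for the one-step estimators}\label{sec:pf1}

\subsubsection*{Proof of Lemma~\ref{lem:form}}
Almost surely, $d_W(Q_n,G_0)\le|\tbar|+d_W(\Pn,P_0)\to0$. Hence $\|r_n-\tilde g_0\|_1\to0$ by (F1).

For (a), take $p_n=r_n$.

For (b), let $p_n$ be the convolution of $r_n$ with $N(0,b_n^2)$, which is log-concave by (F3). The sample variance converges by the strong law, and the variance of $r_n$ converges by (F2). So $b_n\to b$ and $p_n\wto g_*$.

For (c), let $Q_n^s$ be the average of $Q_n$ and its reflection about $0$, and take $p_n=\Pi(Q_n^s)$. This density is even. Since $\int\log g\,dQ_n^s=\int\log g\,dQ_n$ for every even $g$, it equals $\tilde g_n$. (This observation is also Lemma 4 of \citealp{laha19}.) As $d_W(Q_n^s,G_0)\le d_W(Q_n,G_0)$, (F1) applies.

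For (d), the function $\{r_n(z)r_n(-z)\}^{1/2}$ is even and log-concave, and it lies between $r_n(z)$ and $r_n(-z)$. It therefore tends to $\tilde g_0$ in $L_1$, and its integral tends to one. Take $p_n=\tilde g_n$. \hfill$\Box$

\subsubsection*{Proof of Lemma~\ref{lem:score}}
Let $(-d,d)$ be the interior of the support of $g$, and let $\xi_n$ and $\xi$ be the $(1-\eta)$-quantiles of $g_n$ and $g$. The distribution function of $g$ is strictly increasing on $(-d,d)$, and $g_n\wto g$. Hence $\xi_n\to\xi<d$. Fix $\xi<c<c'<d$.

By (F2), the convex functions $\alpha_n(z)=-\log p_n(z)$ and $\beta_n(z)=-\log p_n(-z)$ converge almost everywhere on $(-d,d)$ to $\alpha=-\log g$. By convexity they are finite on $[-c',c']$ for large $n$. On that interval \eqref{eq:dc} reads
\[
\log g_n=u_n-v_n,\qquad u_n=\log\frac{e^{\alpha_n}+e^{\beta_n}}2,\qquad v_n=\alpha_n+\beta_n .
\]
Both $u_n$ and $v_n$ are convex, because $(x,y)\mapsto\log(e^x+e^y)$ is convex and increasing in each variable. They converge almost everywhere to $\alpha$ and $2\alpha$.

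The derivative of a convex function at $z$ lies between the slope of any chord to the left of $z$ and the slope of any chord to its right. We use chords whose endpoints are points of convergence. Chords in $(-c',-c)$ and $(c,c')$ show that $|u_n'|,|v_n'|\le K$ on $[-c,c]$, for some $K$ and all large $n$. Chords near $z$ show that $u_n'(z)\to\alpha'(z)$ and $v_n'(z)\to2\alpha'(z)$ wherever $\alpha$ is differentiable.

Consequently
\[
S[g_n]=(u_n'-v_n')1_{[-\xi_n,\xi_n]}\to-\alpha'1_{[-\xi,\xi]}=S[g]\quad\text{almost everywhere},
\]
and $|S[g_n]|\le2K\,1_{[-c,c]}$ for large $n$. Since $u_n'$ and $v_n'$ are monotone, $V(S[g_n])\le8K$. Finally, $S[g_n]$ is odd almost everywhere because $\log g_n$ is even. \hfill$\Box$

\subsubsection*{An inequality for functions of bounded variation}

\begin{lemma}\label{lem:abel}
For every integrable $h$ of finite variation and every $\delta>0$,
\begin{equation}\label{eq:abel}
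|\Zn h|\le\bigl\{V(h)+\|h\|_1/\delta\bigr\}\,\omega_n(\delta).
\end{equation}
In particular, $\Zn h_n\to_p0$ for any random functions $h_n$ with $V(h_n)=O_p(1)$ and $\|h_n\|_1\to_p0$.
\end{lemma}

\begin{proof}
Partition $\R$ into intervals $C$ of length $\delta$. In each, choose $x_C$ with $|h(x_C)|\le\delta^{-1}\int_C|h|$. By the Jordan decomposition, $h-h(x_C)$ is on $C$ a difference of two nondecreasing functions that vanish at $x_C$. Their oscillations add up to the variation $V_C(h)$ of $h$ on $C$.

Each such function $m$ equals $\int_0^\infty(1_{\{m>t\}}-1_{\{m<-t\}})\,dt$, and these level sets are subintervals of $C$. Thus $|\int_Cm\,d\Zn|\le(\sup m-\inf m)\,\omega_n(\delta)$, and so
\[
\Bigl|\int_Ch\,d\Zn\Bigr|\le\Bigl\{V_C(h)+\delta^{-1}\int_C|h|\Bigr\}\,\omega_n(\delta).
\]
Summing over $C$ gives \eqref{eq:abel}. This bound holds for every sample, so $h$ and $\delta$ may depend on the data. For the last assertion, take $\delta=\|h_n\|_1+1/n$ and use (F4).
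\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}}
Both assertions say that a remainder tends to zero in probability. It is enough to check this along subsequences on which $\tbar\to0$ almost surely. Lemmas~\ref{lem:form} and~\ref{lem:score} then show that, with probability one, the $s_n$ eventually have a common compact support and uniformly bounded supremum and variation, and that $s_n\to s$ almost everywhere.

Put $t_n=s_n(\cdot-\tbar)$. By bounded convergence and continuity of translation in $L_1$, we have $\|t_n-s\|_1\to0$ almost surely. Since $t_n$ is uniformly bounded, also $\|t_n^2-s^2\|_1\to0$, and $V(t_n^2)\le2V(t_n)\sup|t_n|$ stays bounded. Lemma~\ref{lem:abel} gives
\begin{equation}\label{eq:equi}
\Zn t_n=\Zn s+o_p(1),\qquad \Zn t_n^2=\Zn s^2+o_p(1).
\end{equation}
The right-hand sides are $O_p(1)$ because $s$ is bounded. As $g_0$ is bounded on compact sets,
\[
\hat\I_n=\int t_n^2g_0+n^{-1/2}\Zn t_n^2\to_p\I_* .
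\]

It remains to compute $P_0t_n$. Since $s_n$ is odd and $g_0$ is even, $\int s_ng_0=0$. Therefore
\[
P_0t_n=\int s_n(z)\{g_0(z+\tbar)-g_0(z)\}\,dz=\tbar\int s_nk_n,\qquad k_n(z)=\int_0^1g_0'(z+\tau\tbar)\,d\tau .
\]
By continuity of translation, $k_n\to g_0'$ in $L_1$ on compact sets. Since $s_n\to s$ boundedly, $\int s_nk_n\to\int sg_0'=\gamma\I_*$ almost surely. Insert this and \eqref{eq:equi} in \eqref{eq:onestep}, and recall that $\sqrt n\,\tbar=O_p(1)$. We obtain
\[
\sqrt n(\ttil-\tbar)=-\frac{\Zn t_n+\sqrt n\,P_0t_n}{\hat\I_n}=-\frac{\Zn s}{\I_*}-\gamma\sqrt n\,\tbar+o_p(1),
\]
which is \eqref{eq:main}. \hfill$\Box$

\subsubsection*{Proof of Theorem~\ref{thm:model}}
For $f_0\in\mathcal P_0$, the hypotheses of Theorem~\ref{thm:main} hold with $\tilde g_0=g_0$ and $b=0$. So $g_*=g_0$ for all four estimators. Then $sg_0'=s^2g_0$ almost everywhere, whence $\I_*=\I(\eta)$ and $\gamma=1$. The variable $s(X_1)$ has mean zero and variance $\I(\eta)$, and the central limit theorem applied in \eqref{eq:main} finishes the proof. \hfill$\Box$

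\subsection{Proofs for the MLE}

This subsection is not used above. The rate for $\hat f_n$ follows the route of \cite{dw}, and needs two further published results. Let $N(u,\mathcal F)$ be the bracketing number of a class of densities $\mathcal F$ at Hellinger distance $u$. Let $\mathcal F_M$ consist of the log-concave densities that are at most $M$ on $\R$ and at least $1/M$ on $[-1,1]$.
\begin{itemize}
\item[(F5)] \citep[Theorem 3.1]{dw} There is a constant $K_M$ with $\log N(u,\mathcal F_M)\le K_Mu^{-1/2}$ for all $u>0$.
\item[(F6)] \citep[Theorem 1]{ws} There are absolute constants $c_1,c_2>0$ with the following property. Suppose $\int_0^\epsilon\{\log N(u,\mathcal F)\}^{1/2}du\le c_1\sqrt n\,\epsilon^2$. Then the outer probability that some $f\in\mathcal F$ has both $H(f,f_0)\ge\epsilon$ and $\Pn\log f\ge\Pn\log f_0$ is at most $4e^{-c_2n\epsilon^2}$.
\end{itemize}

\subsubsection*{Proof of Theorem~\ref{thm:mle}}
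Rescale the data so that $q:=P(X_1>1)/2$ is positive. All statements below hold almost surely for large $n$.

\emph{Localization.} Let $M_n=\hat g_n(0)=\max\hat f_n$. If $\hat g_n(z)=M_ne^{-t}$, log-concavity between $0$ and $z$ gives
\[
1\ge M_n|z|\int_0^1e^{-tu}du\ge \frac{M_n|z|}{1+t}.
\]
Thus $\log\hat g_n(z)\le\log M_n+1-M_n|z|$, as in Lemma 3 of \cite{pal}. By \eqref{eq:lik},
\[
\Pn\log f_0\le\log M_n+1-M_n\inf_\theta\int|x-\theta|\,d\Pn(x).
\]
The left side has a finite limit, and the infimum tends to $E|X_1|>0$. So $M_n\le M$ for a nonrandom $M\ge1$.

Suppose next that $\hat f_n(x)=m\le1$ for some $x\in[-1,1]$. By unimodality, $\hat f_n\le m$ on one of $(-\infty,-1]$ and $[1,\infty)$. Hence $\Pn\log f_0\le q\log m+\log M$, which bounds $m$ away from zero. After enlarging $M$, both $\hat f_n$ and $f_0$ lie in $\mathcal F_M$.

\emph{Rate for $\hat f_n$.} By (F5), the hypothesis of (F6) holds for $\mathcal F_M$ with $\epsilon=Cn^{-2/5}$ and $C$ large. The bounds $4\exp(-c_2C^2n^{1/5})$ are summable, so the Borel--Cantelli lemma gives $H_n:=H(\hat f_n,f_0)\le Cn^{-2/5}$.

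\emph{Rate for $\that$.} The median of $\hat f_n$ is $\that$, and that of $f_0$ is $0$. Therefore
\[
\min(|\that|,1)/M\le\bigl|P_0((-\infty,\that])-\tfrac12\bigr|\le\tfrac12\|\hat f_n-f_0\|_1\le\sqrt2\,H_n .
\]

\emph{Rate for $\hat g_n$.} Put $D(t)=H(g_0(\cdot-t),g_0)$. The function $1-D^2=\sqrt{g_0}*\sqrt{g_0}$ is even, and it is log-concave by (F3). This gives the known fact \citep[see, e.g.,][]{wang} that $D(t)$ is nondecreasing in $|t|$.

Reflection about $\that$ fixes $\hat f_n$ and carries $g_0$ to $g_0(\cdot-2\that)$. Both $g_0$ and $g_0(\cdot-2\that)$ are thus at distance $H_n$ from $\hat f_n$, and so $D(\that)\le D(2\that)\le2H_n$. Finally,
\[
H(\hat g_n,g_0)=H\bigl(\hat f_n,g_0(\cdot-\that)\bigr)\le H_n+D(\that)\le3H_n. \tag*{$\Box$}
\]

\begin{thebibliography}{99}

\bibitem[Beran(1974)]{beran}
Beran, R. (1974). Asymptotically efficient adaptive rank estimates in location models. \emph{Ann. Statist.}, \textbf{2}, 63--74.

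\bibitem[Chen and Samworth(2013)]{chen}
Chen, Y. and Samworth, R.~J. (2013). Smoothed log-concave maximum likelihood estimation with applications. \emph{Statist. Sinica}, \textbf{23}, 1373--1398.

\bibitem[Cule and Samworth(2010)]{cule}
Cule, M. and Samworth, R. (2010). Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \emph{Electron. J. Stat.}, \textbf{4}, 254--270.

\bibitem[Darst and Pollard(1970)]{darst}
Darst, R. and Pollard, H. (1970). An inequality for the Riemann--Stieltjes integral. \emph{Proc. Amer. Math. Soc.}, \textbf{25}, 912--913.

\bibitem[Doss and Wellner(2016)]{dw}
Doss, C.~R. and Wellner, J.~A. (2016). Global rates of convergence of the MLEs of log-concave and $s$-concave densities. \emph{Ann. Statist.}, \textbf{44}, 954--981.

\bibitem[D\"umbgen et~al.(2011)]{dss}
D\"umbgen, L., Samworth, R., and Schuhmacher, D. (2011). Approximation by log-concave distributions, with applications to regression. \emph{Ann. Statist.}, \textbf{39}, 702--730.

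\bibitem[Feng et~al.(2024)]{feng}
Feng, O.~Y., Kao, Y.-C., Xu, M., and Samworth, R.~J. (2024). Optimal convex $M$-estimation via score matching. arXiv:2403.16688.

\bibitem[Ganelius(1956)]{ganelius}
Ganelius, T. (1956). Un th\'eor\`eme taub\'erien pour la transformation de Laplace. \emph{C. R. Acad. Sci. Paris}, \textbf{242}, 719--721.

\bibitem[Hartman(1959)]{hartman}
Hartman, P. (1959). On functions representable as a difference of convex functions. \emph{Pacific J. Math.}, \textbf{9}, 707--713.

\bibitem[Huber(1964)]{huber}
Huber, P.~J. (1964). Robust estimation of a location parameter. \emph{Ann. Math. Statist.}, \textbf{35}, 73--101.

\bibitem[Laha(2019)]{laha19}
Laha, N. (2019). Location estimation for symmetric log-concave densities. arXiv:1911.06225.

\bibitem[Laha(2021)]{laha21}
Laha, N. (2021). Adaptive estimation in symmetric location model under log-concavity constraint. \emph{Electron. J. Stat.}, \textbf{15}, 2939--3014.

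\bibitem[Pal et~al.(2007)]{pal}
Pal, J.~K., Woodroofe, M., and Meyer, M. (2007). Estimating a P\'olya frequency function$_2$. \emph{IMS Lecture Notes Monogr. Ser.}, \textbf{54}, 239--249.

\bibitem[Pr\'ekopa(1973)]{prekopa}
Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, \textbf{34}, 335--343.

\bibitem[Sacks(1975)]{sacks}
Sacks, J. (1975). An asymptotically efficient sequence of estimators of a location parameter. \emph{Ann. Statist.}, \textbf{3}, 285--298.

\bibitem[Saha et~al.(2023)]{saha}
Saha, R., Das, P., and Laha, N. (2023). Revisiting the two-sample location shift model with a log-concavity assumption. arXiv:2311.18277.

\bibitem[Stein(1956)]{stein}
Stein, C. (1956). Efficient nonparametric testing and estimation. \emph{Proc. Third Berkeley Symp. Math. Statist. Probab.}, \textbf{1}, 187--196.

\bibitem[Stone(1975)]{stone}
Stone, C.~J. (1975). Adaptive maximum likelihood estimators of a location parameter. \emph{Ann. Statist.}, \textbf{3}, 267--284.

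\bibitem[van der Vaart(1998)]{vdv}
van der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[van der Vaart and Wellner(2007)]{vw07}
van der Vaart, A.~W. and Wellner, J.~A. (2007). Empirical processes indexed by estimated functions. \emph{IMS Lecture Notes Monogr. Ser.}, \textbf{55}, 234--252.

\bibitem[van Eeden(1970)]{eden}
van Eeden, C. (1970). Efficiency-robust estimation of location. \emph{Ann. Math. Statist.}, \textbf{41}, 172--181.

\bibitem[Wang and Gao(2026)]{wang}
Wang, Q. and Gao, C. (2026). Instance-optimal adaptive location estimation via multiscale mid-summaries. arXiv:2609.20749.

\bibitem[Wong and Shen(1995)]{ws}
Wong, W.~H. and Shen, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Ann. Statist.}, \textbf{23}, 339--362.

\bibitem[Xu and Samworth(2019)]{xu}
Xu, M. and Samworth, R.~J. (2019). High-dimensional nonparametric density estimation via symmetry and shape constraints. arXiv:1903.06092.

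\end{thebibliography}
\end{document}
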